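\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\def\E{{\bf E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lt}{\lambda_{\rm top}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Instability in the first approximation]
{Instability in the first approximation for stochastic differential
equations with one growing mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the It\^o system
\[
 dX_t=\sum_{k=0}^m\bigl(A_kX_t+f_k(t,X_t)\bigr)\,dW^k_t,
 \qquad W^0_t=t,\quad X_0\in\R^d,
\]
where the linear part has a positive top Lyapunov exponent and $f$ is a
small remainder. The question whether the trivial solution must be
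unstable, as it is for ordinary differential equations, goes back to
Khasminskii.

We show that the answer is negative. Instability survives all remainders
with $|f|\le\e|x|$, for some $\e>0$, only if every nonzero solution of the
linear equation grows. A system with $C^1$ autonomous coefficients can be
asymptotically stable in the large although its linearization has a
positive exponent.

We also determine when one growing mode is enough. For a modulus of
continuity $\gamma$, the bound $|f|\le\gamma(|x|)|x|$ guarantees
instability for all such linear parts if and only if $\gamma(r)$ tends to
zero faster than every power of $1/|\ln r|$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with instability of the trivial solution of
\begin{equation}\label{eq:main}
 dX_t=\sum_{k=0}^m\bigl(A_kX_t+f_k(t,X_t)\bigr)\,dW^k_t,\qquad X_0\in\R^d,
\end{equation}
where $W^0_t=t$, the processes $W^1,\dots,W^m$ are independent Wiener
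processes, $m\ge1$, and $A_k$ are constant matrices. The remainder
$|f|=\sum_k|f_k|$ is small compared with $|x|$. One would like to read the
instability of \eqref{eq:main} off the first approximation
\begin{equation}\label{eq:lin}
 dY_t=\sum_{k=0}^mA_kY_t\,dW^k_t .
\end{equation}

Without noise this is possible. By the theorem of Lyapunov and Malkin, one
eigenvalue of $A_0$ with positive real part implies instability whenever
$|f|\le\e|x|$ with $\e$ small enough. In his monograph, first published in
1969, Khasminskii proved a stochastic counterpart under the hypothesis that
\emph{every} solution of \eqref{eq:lin} with a nonrandom nonzero initial
value tends to infinity almost surely \cite[Section 7.2]{Kh}. He pointed out
that in the deterministic case this requires all eigenvalues to have positive
real part, and left open whether one growing mode is sufficient. When the
noise is nondegenerate all solutions grow at the same rate and the question
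does not arise. It does arise as soon as the matrices $A_k$ have a common
invariant subspace, as they do in cascade systems and in population models.

Khasminskii's theorem is still applied in its original form (see, for
example, \cite{Kelly}). For randomly switched vector fields, exponents of one
sign are treated in \cite{BS}, and exponents of both signs in \cite{Str},
where the nonlinear system is assumed to preserve a face. For hyperbolic
equilibria of autonomous equations with H\"older continuous derivatives,
local unstable manifolds are constructed in \cite{MS}. Examples in which a
small perturbation changes the sign of an exponent, or stabilizes an unstable
equilibrium, are known for time-dependent linear parts \cite{CLZ} and for
deterministic systems in infinite dimensions \cite{GTZ,RS}. We are not aware
of a previous answer for \eqref{eq:main}.

In Section~\ref{sec:sector} we show that the hypothesis of Khasminskii's
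theorem is necessary, for every linear part. If even one nonzero solution of
\eqref{eq:lin} has a nonpositive exponent, then an arbitrarily small remainder
makes \eqref{eq:main} asymptotically stable in the large
(Theorem~\ref{thm:sector}).

Section~\ref{sec:mod} deals with remainders satisfying
$|f|\le\gamma(|x|)|x|$. Without any nondegeneracy, hyperbolicity or
differentiability assumption, we prove that one positive exponent implies
instability provided
\[
 \int_0^1\gamma(r)^p\,\frac{dr}{r}<\infty\qquad\text{for some }p<p_*,
\]
where $p_*>0$ is determined by \eqref{eq:lin} (Theorem~\ref{thm:unstable}).
A family of planar systems shows that $p_*$ cannot be enlarged in general
(Theorem~\ref{thm:plane}). The two results identify exactly the functions
$\gamma$ for which the principle of linearized instability is valid
(Corollary~\ref{cor:exact}). In particular, the Dini condition, which
corresponds to $p=1$ and suffices for maps of Banach spaces \cite{GTZ}, is
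not sufficient here.

The stabilizing remainders in these two sections are small, but their
derivatives are not. One could therefore hope that the principle holds for
continuously differentiable coefficients. In Section~\ref{sec:C1} we show,
by a different mechanism, that it does not (Theorem~\ref{thm:C1}).

\section{Auxiliary Definitions and Lemmas}

The following assumption is in force throughout.

\begin{assumption}
The functions $f_k$ are continuous, Lipschitz in $x$ uniformly in $t$, and
$f_k(t,0)=0$.
\end{assumption}

Let $\PP_{s,x}$ refer to the solution with $X_s=x$, and let $\PP_x=\PP_{0,x}$.
The trivial solution is \emph{stable in probability} if
\[
 \lim_{x\to0}\PP_{s,x}\Bigl\{\sup_{t\ge s}|X_t|\ge r\Bigr\}=0
 \qquad\text{for all }s\ge0,\ r>0,
\]
and \emph{unstable} otherwise. A stable solution is \emph{asymptotically
stable in probability} if $\PP_{s,x}\{X_t\to0\}\to1$ as $x\to0$, and
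\emph{asymptotically stable in the large} if this probability equals $1$ for
all $s$ and $x$.

``Homogeneous'' means positively homogeneous of degree one in $x$. We fix a
smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. The letters $c$ and $C$ denote positive constants which may
change from line to line.

Suppose that the coefficients of an It\^o process $X$ are bounded by $K|X_t|$
and that $X_0\ne0$. Then $X$ never vanishes and $\ln|X_t|$ has bounded
coefficients. Hence, for all $q,T>0$,
\begin{equation}\label{eq:mom}
 \E\sup_{t\le T}\exp\Bigl(q\bigl|\ln|X_t|-\ln|X_0|\bigr|\Bigr)\le C(K,q,T).
\end{equation}

We use small positive and negative powers as test functions, as is done in
\cite{Kh} and, for difference equations with unbounded noise, in \cite{ABR}.
The form we need follows at once from the inequality
$e^{p\eta}\le1+p\eta+p^2e^{2|\eta|}$, valid for $0<p\le1$.

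\begin{lemma}\label{lem:power}
If a family of random variables $\eta$ satisfies $\sup\E\eta<0$ and
$\sup\E e^{2|\eta|}<\infty$, then $\sup\E e^{p\eta}<1$ for all small $p>0$.
\end{lemma}

The next lemma is a form of the support theorem, see \cite[Section I.8]{Bass}.

\begin{lemma}\label{lem:support}
Let an autonomous equation with Lipschitz coefficients have a positive
definite diffusion matrix on a connected open set $G$. Then
$\PP_x\{X_t\in O\}>0$ for all $x\in G$, $t>0$ and nonempty open $O\subset G$.
\end{lemma}

Consider now an autonomous equation with homogeneous Lipschitz coefficients.
The direction $\Theta_t=X_t/|X_t|$ is a Feller process on the unit sphere, and
\[
 \ln|X_t|=\ln|X_0|+\int_0^tQ(\Theta_s)\,ds+M_t,
\]
where $Q$ is continuous and $M$ is a martingale with $\langle M\rangle_t\le Ct$.
If $X_0$ is distributed according to an ergodic stationary measure $\nu$ of
$\Theta$, then $t^{-1}\ln|X_t|\to\nu(Q)$ a.s. The following argument is
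standard, cf.\ \cite{Kh,FK}.

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item[a)] If $\nu(Q)>0$ for every ergodic $\nu$, then
$\inf_{|x|=1}\E_x\ln|X_T|\ge cT$ for all large $T$.
\item[b)] If $\nu(Q)<0$ for every ergodic $\nu$, then
\begin{equation}\label{eq:homstab}
 X_t\to0\ \text{ a.s.\ for every }X_0,\qquad
 \lim_{\ell\to\infty}\sup_{|x|=1}\PP_x\Bigl\{\sup_t|X_t|\ge e^\ell\Bigr\}=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The stationary measures form a compact set. By ergodic decomposition $\nu(Q)$
is positive on this set in case a), and so has a positive minimum. Every
limit point of the measures
$T_n^{-1}\int_0^{T_n}\PP_{x_n}\{\Theta_t\in\cdot\}\,dt$ with $T_n\to\infty$ is
stationary. This proves a).

In case b) the same argument gives $T$ with $\sup_{|x|=1}\E_x\ln|X_T|<0$. By
Lemma~\ref{lem:power}, $\E_x|X_T|^p\le\rho|x|^p$ for some $p>0$ and $\rho<1$.
Together with \eqref{eq:mom} this yields
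$\sum_n\E_x\sup_{nT\le t\le(n+1)T}|X_t|^p\le C|x|^p$, which implies
\eqref{eq:homstab}.
\end{proof}

Let $\Phi_{s,t}$ be the fundamental matrix of \eqref{eq:lin} from time $s$ to
time $t$, and let $\Phi_t=\Phi_{0,t}$. The results of Furstenberg--Kesten
\cite{FKe} and Furstenberg--Kifer \cite[Section 3]{FK}, applied to the
independent matrices $\Phi_{n,n+1}$ and combined with \eqref{eq:mom}, give the
following.

\begin{lemma}\label{lem:FK}
There is a constant $\lt$ such that $t^{-1}\ln\|\Phi_t\|\to\lt$ a.s.\ and in
mean. For each $x\ne0$ there is a constant $\lambda(x)$ such that
$t^{-1}\ln|\Phi_tx|\to\lambda(x)$ a.s. If a subspace $V$ is invariant under
all $A_k$, then $\lt$ is the larger of the top exponents on $V$ and on
$\R^d/V$.
\end{lemma}

We introduce the subspace
\[
 L=\{0\}\cup\{x\neq0:\lambda(x)\le0\}
\]
and denote by $\Pi$ the orthogonal projection onto $L^\perp$. Thus $\lt>0$ if
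and only if $L\ne\R^d$. By the Markov property $\lambda(\Phi_tx)=\lambda(x)$
a.s. Therefore $\Pi\Phi_tx\equiv0$ for $x\in L$, and so $A_kL\subset L$ for
all $k$. Consequently $\Pi\Phi_t=\Pi\Phi_t\Pi$, and $\Pi Y_t$ solves a linear
equation in $L^\perp$, which we call the \emph{quotient equation}.

Every nonzero initial value of the quotient equation has a positive exponent.
Indeed, let $L'\subset L^\perp$ be the analogue of $L$ for that equation. Then
$L\oplus L'$ is invariant, and its top exponent is nonpositive by
Lemma~\ref{lem:FK}. Hence $L'=\{0\}$.

\section{Remainders in a small sector}\label{sec:sector}

\begin{theorem}\label{thm:sector}
\begin{enumerate}
\item[a)] If $L=\{0\}$, there is $\e>0$ such that the trivial solution of
\eqref{eq:main} is unstable whenever $|f(t,x)|\le\e|x|$.
\item[b)] If $L\ne\{0\}$, then for every $\e>0$ there is $f$ with
$|f(t,x)|\le\e|x|$ for which the trivial solution is asymptotically stable in
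the large. This $f$ is periodic in $t$, homogeneous, and smooth for $x\ne0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part a) is Khasminskii's theorem \cite[Section 7.2]{Kh}, stated for
comparison. Part b) uses only the Wiener processes already present in
\eqref{eq:lin}. If $d$ further Wiener processes are allowed, the proof gives
an autonomous $f$.
\end{remark}

\begin{proof}[Proof of part b)]
If $L=\R^d$, take $f_0=-\e x$ and $f_k=0$ for $k\geq1$. Otherwise write
$y=x-\Pi x$ and, for a small $\delta>0$, consider the cone
$Z=\{x:|\Pi x|\le\delta|y|\}$. We first make $Z$ absorbing and then make it
accessible.

A nonzero solution of \eqref{eq:lin} satisfies
$d|Y|=|Y|\sum_k\alpha_k(Y)\,dW^k$, where $\alpha_k$ are smooth functions of
$Y/|Y|$. Put
\[
 g_k(x)=\chi\Bigl(\frac{|\Pi x|}{\delta|y|}\Bigr)
 \Bigl(\bigl(\alpha_k(y)-1_{\{k=0\}}\bigr)\Pi x-A_k\Pi x\Bigr),
\]
with $g_k=0$ if $y=0$. These functions are homogeneous, smooth for $x\neq0$,
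and bounded by $C\delta|x|$. Let $\psi$ be homogeneous and smooth for $x\ne0$,
with $0\le\psi(x)\le|x|$ and with zero set $Z$. Consider the equation
\begin{equation}\label{eq:aux}
 dX=\sum_{k=0}^m\bigl(A_kX+g_k(X)\bigr)dW^k-\delta X\,dt+\delta\psi(X)\,d\wt W .
\end{equation}
Here $\wt W$ is either a $d$-dimensional Wiener process independent of $W$, or
the process $\wt W^{(n)}$ with components
\[
 \int_0^t\sqrt2\cos(2\pi jns)\,dW^1_s,\qquad j=1,\dots,d .
\]
With the second choice \eqref{eq:aux} has the form \eqref{eq:main}, with
period $1$ and $|f|\le C\delta|x|$, where $C$ does not depend on $n$. We fix
$\delta\le\e/C$.

With either choice, a solution which is in $Z\setminus\{0\}$ at time $s$
satisfies, for $t\ge s$,
\begin{equation}\label{eq:inZ}
 y_t=e^{-\delta(t-s)}\Phi_{s,t}y_s,\qquad
 \frac{|\Pi X_t|}{|y_t|}=e^{-(t-s)}\frac{|\Pi X_s|}{|y_s|}.
\end{equation}
It thus moves into the interior $Z^\circ$, stays there, and tends to zero.

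Let first $\wt W$ be an independent Wiener process. By continuous dependence
on the initial value, $\PP_x\{X_t\in Z^\circ\}$ is lower semicontinuous in $x$.
For $t=1/2$ it is therefore positive on a neighborhood of $Z\setminus\{0\}$.
This neighborhood meets every component of the complement of $Z$, where the
diffusion is nondegenerate. By Lemma~\ref{lem:support},
$\PP_x\{X_1\in Z^\circ\}>0$ for all $x\ne0$. By compactness this probability
is at least $2c_1>0$ on the unit sphere.

As $n\to\infty$, the covariations of the continuous Gaussian martingales
$(W^1,\dots,W^m,\wt W^{(n)})$ converge to those of a standard Wiener process
in $\R^{m+d}$, and so these martingales converge to it in law. We now apply
\cite[Theorem 5.4]{KP}: solutions of a Lipschitz equation converge in law if
the initial values converge and the driving continuous martingales converge
in law with bounded expected quadratic variations. Since $Z^\circ$ is open and
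the sphere is compact, there is $n$ such that, for $\wt W=\wt W^{(n)}$,
\[
 \PP_x\{X_1\in Z^\circ\}\ge c_1\qquad\text{for all }|x|=1 .
\]
By periodicity and homogeneity, the time needed to enter $Z$ has a geometric
tail, uniformly in the initial data $(s,x)$. We use \eqref{eq:mom} before this
time and \eqref{eq:inZ} after it. Since
$e^{-\delta t}\|\Phi_t|_L\|\to0$ a.s., we conclude that $X_t\to0$ a.s.\ and
that the variables $\sup_t|X_t|/|x|$ form a tight family. This is asymptotic
stability in the large.
\end{proof}

\section{Instability and stability under vanishing remainders}\label{sec:mod}

\begin{assumption}\label{ass:mod}
The function $\gamma:[0,\infty)\to[0,1]$ is continuous and nondecreasing, it
vanishes at $0$ and only there, and $\gamma(r)/r$ is nonincreasing.
\end{assumption}

In this section $\gamma$ satisfies Assumption~\ref{ass:mod}, and we consider
remainders such that, near $x=0$,
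\begin{equation}\label{eq:gamma}
 |f(t,x)|\le\gamma(|x|)\,|x|\qquad\text{for all }t .
\end{equation}

\subsection{An integral test}

Let $\lt>0$. For a unit vector $v\in L^\perp$ put
\[
 a_T(v)=|\Pi\Phi_Tv|,\qquad b_T=\|\Phi_T|_L\| .
\]
We define $p_*$ as the supremum of those $q>0$ for which there is $T>0$ with
\begin{equation}\label{eq:pstar}
 \sup_v\E\bigl(b_T/a_T(v)\bigr)^q<1 .
\end{equation}
Inequality \eqref{eq:pstar} persists for smaller $q$, by Jensen's inequality,
and for multiples of $T$, by the Markov property. Lemma~\ref{lem:hom}, applied
to the quotient equation, gives
\begin{equation}\label{eq:apos}
 \inf_v\E\ln a_T(v)\ge cT\qquad\text{for all large }T.
\end{equation}
If $L\neq\{0\}$, then $\lim T^{-1}\E\ln b_T\le0$, and $p_*>0$ by
Lemma~\ref{lem:power}. If $L=\{0\}$, then $p_*=\infty$.

\begin{theorem}\label{thm:unstable}
Let $\lt>0$ and suppose that, for some $p\in(0,p_*)$,
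\[
 I(r):=\int_0^{er}\gamma(s)^p\,\frac{ds}{s}<\infty .
\]
Then the trivial solution of \eqref{eq:main} is unstable for every $f$
satisfying \eqref{eq:gamma}. More precisely, for each $q\in(p,p_*)$ there is
$C$, depending only on $p$, $q$ and the $A_k$, such that if \eqref{eq:gamma}
holds for $|x|\le r$, then
\begin{equation}\label{eq:escape}
 \PP_x\bigl\{|X_t|<r\text{ for all }t\bigr\}
 \le C\Bigl(\frac{|x|}{|\Pi x|}\Bigr)^qI(r),\qquad x\notin L .
\end{equation}
\end{theorem}

\begin{proof}
Since $I(r)\to0$ as $r\to0$, instability follows from \eqref{eq:escape} with
$x\in L^\perp$. To prove \eqref{eq:escape} we compare $X$ with a solution of
\eqref{eq:lin} on successive intervals of length $T$. In Part A we estimate
the probability that one comparison fails. In Part B we sum these
probabilities.

Let $\tau$ be the first time when $|X_t|\ge r$. We switch $f$ off at time
$\tau$, which does not change $\tau$. Choose $T$ so that \eqref{eq:pstar} and
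\eqref{eq:apos} both hold, and write $a=a_T(v)$, $b=b_T$. For small
$\theta\in(0,q-p)$ and $\e\in(0,1/2)$ put
\[
 \bar a=(1-\e)a,\qquad \omega=\exp\bigl(\theta|\ln a|+2\theta\e\bigr).
\]
By Lemma~\ref{lem:power} and \eqref{eq:mom} we can choose first $\theta$ and
then $\e$ so that, for some $\rho<1$,
\begin{equation}\label{eq:rho}
 \sup_v\E\,\bar a^{-\theta}<\rho,\qquad
 \sup_v\E\bigl[\omega\,(b/\bar a)^q\bigr]<\rho .
\end{equation}
We replace $\gamma^p$ by a slowly changing function,
\[
 h(u)=\int_{-\infty}^{1+\ln r}\gamma(e^s)^pe^{-\theta|u-s|}\,ds,
 \qquad H(u)=\int_u^\infty h(s)\,ds .
\]
Clearly $h\le I(r)$ and $H\le2I(r)/\theta$. Moreover,
\begin{equation}\label{eq:h}
 h(u+s)\le e^{\theta|s|}h(u),\qquad
 \gamma(e^u)^p\le e^\theta h(u)\quad\text{for }u\le\ln r,
\end{equation}
the second inequality being obtained by integrating over $[u,u+1]$. The first
inequality also gives $h(u+s)\ge e^{-\theta|s|}h(u)$. Hence, for $s$ of either
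sign,
\begin{equation}\label{eq:H}
 H(u+s)\le H(u)-h(u)\,\frac{1-e^{-\theta s}}{\theta}.
\end{equation}

Write $x_n=X_{nT}$ and $\Phi^{(n)}=\Phi_{nT,(n+1)T}$, and set
\[
 u_n=\ln|\Pi x_n|,\qquad z_n=\frac{|x_n|}{|\Pi x_n|}\ge1,\qquad
 R_n=x_{n+1}-\Phi^{(n)}x_n,
\]
\[
 G_n=\bigl\{|R_n|\le\e|\Pi\Phi^{(n)}x_n|\bigr\},\qquad
 \Omega_n=G_0\cap\dots\cap G_{n-1}.
\]
All estimates at step $n$ are made on $\Omega_n$, where $\Pi x_n\ne0$. At this
step $a,\bar a,b,\omega$ refer to the matrix $\Phi^{(n)}$ and the vector
$v=\Pi x_n/|\Pi x_n|$, and $\E_n$, $\PP_n$ denote conditioning on the past up
to time $nT$.

Part A. Let $\Delta$ be the maximum of $\exp\bigl|\ln|X_t|-\ln|x_n|\bigr|$ over
$[nT,(n+1)T]$. Since $\ln|x_n|=u_n+\ln z_n$, inequalities \eqref{eq:h} show
that on this interval
\[
 |f(t,X_t)|^p\,1_{\{t<\tau\}}\le e^\theta h(u_n)z_n^\theta|x_n|^p\Delta^{\theta+p}.
\]
The difference $X_t-\Phi_{nT,t}x_n$ starts from zero and solves
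\eqref{eq:lin} with the forcing terms $f_k1_{\{t<\tau\}}$. We estimate its
moment of order $\max(2,2p)$ by the Burkholder and Gronwall inequalities.
Using \eqref{eq:mom} for $\Delta$, we get
\[
 \bigl(\E_n|R_n|^{2p}\bigr)^{1/2}\le Ch(u_n)z_n^\theta|x_n|^p .
\]
Now $|\Pi\Phi^{(n)}x_n|=a|\Pi x_n|$ and $\E_na^{-2p}\le C$. By the Markov and
Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:fail}
 \PP_n(G_n^c)\le Ch(u_n)z_n^{\theta+p}\le Ch(u_n)z_n^q .
\end{equation}

Part B. We have $|\Phi^{(n)}x_n|\le b|x_n|+\|\Phi^{(n)}\||\Pi x_n|$. Therefore,
on $G_n$,
\[
 u_{n+1}\ge u_n+\ln\bar a,\qquad h(u_{n+1})\le\omega h(u_n),\qquad
 z_{n+1}\le\frac{bz_n+2\|\Phi^{(n)}\|}{\bar a}.
\]
We use \eqref{eq:rho}, \eqref{eq:H} and the inequality
$(s+t)^q\le(1+\eta)s^q+C_\eta t^q$ with a small $\eta>0$ to obtain
\begin{align*}
 \E_n\bigl[h(u_{n+1})z_{n+1}^q1_{G_n}\bigr]&\le h(u_n)(\rho z_n^q+C_1),\\
 \E_n\bigl[H(u_{n+1})1_{G_n}\bigr]&\le H(u_n)-h(u_n)(1-\rho)/\theta .
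\end{align*}
Thus $V_n=h(u_n)z_n^q+C_1\theta(1-\rho)^{-1}H(u_n)$ satisfies
\[
 \E_n[V_{n+1}1_{G_n}]\le V_n-(1-\rho)h(u_n)z_n^q .
\]
Summation over $n$ and \eqref{eq:fail} give
\[
 \PP\Bigl(\bigcup_nG_n^c\Bigr)
 \le C\sum_n\E\bigl[h(u_n)z_n^q1_{\Omega_n}\bigr]\le CV_0\le Cz_0^qI(r).
\]
Finally, $\E[|\Pi x_n|^{-\theta}1_{\Omega_n}]\le\rho^n|\Pi x|^{-\theta}$ by
\eqref{eq:rho}. Hence, a.s.\ on $\bigcap_nG_n$, we have $|\Pi x_n|\to\infty$
and so $\tau<\infty$. This proves \eqref{eq:escape}.
\end{proof}

\subsection{A converse in the plane}

For $\sigma>0$ consider the system
\begin{equation}\label{eq:plane}
 dx_1=\bigl(x_1+f(x)\bigr)dt,\qquad
 dx_2=\Bigl(x_1+\bigl(\tfrac{\sigma^2}2-1\bigr)x_2\Bigr)dt+\sigma x_2\,dW,
\end{equation}
and put $E_t=e^{-t+\sigma W_t}$. For its linear part $\lt=1$, the subspace $L$
is the $x_2$-axis, $a_T=e^T$ and $b_T=E_T$. Therefore
\[
 p_*=\kappa:=4/\sigma^2 .
\]

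\begin{theorem}\label{thm:plane}
If $\int_0^1\gamma(s)^\kappa s^{-1}ds=\infty$, then there is a Lipschitz
function $f$ with $|f(x)|\le\gamma(|x|)|x|$ such that the trivial solution of
\eqref{eq:plane} is asymptotically stable in probability.
\end{theorem}

\begin{proof}
Let $\phi(s)=s\gamma(s)/8$. By Assumption~\ref{ass:mod}, $\phi$ is increasing
and Lipschitz, and $\phi(ks)\ge\min(k,k^2)\phi(s)$ for $k>0$. Define
\[
 f(x)=-4x_1\,\chi\Bigl(\frac{|x_1|}{\phi(|x_2|)}\Bigr)\quad\text{if }x_1x_2>0,
 \qquad f(x)=0\quad\text{otherwise}.
\]
This function is continuous, and its partial derivatives are bounded in each
quadrant, so it is Lipschitz. It satisfies
$|f(x)|\le8\phi(|x_2|)\le\gamma(|x|)|x|$ and vanishes outside the cusp
\[
 Z=\{x:\ x_1x_2\ge0,\ |x_1|\le2\phi(|x_2|)\}.
\]
The system is symmetric under $x\mapsto-x$, and
\begin{equation}\label{eq:x2}
 x_2(t)=E_t\Bigl(x_2(0)+\int_0^tE_s^{-1}x_1(s)\,ds\Bigr).
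\end{equation}

Part A. We show that there are $c_1,K>0$ such that a solution starting in $Z$
satisfies $\sup_t|x(t)|\le K|x(0)|$ and $x(t)\to0$ with probability at least
$c_1$.

We may take $x_1(0)\ge0$ and $x_2(0)>0$. Then $0\le x_1(t)\le e^tx_1(0)$ and
$x_2(t)\ge E_tx_2(0)$. The event
\[
 \bigl\{E_t\ge6e^{-5(t-1)/4}\text{ for all }t\ge1\bigr\}
\]
has positive probability. On this event, for $t\ge1$,
\[
 \phi(x_2(t))\ge6e^{-5(t-1)/2}\phi(x_2(0)),\qquad\text{while}\qquad
 x_1(1)\le2e\,\phi(x_2(0)).
\]
As long as $x_1\le\phi(x_2)$ we have $\dot x_1=-3x_1$. Since $2e<6$, the
inequality $x_1<\phi(x_2)$ holds at $t=1$ and persists for all later times.
Hence $x_1(t)\le e^{4-3t}x_1(0)$ for all $t\ge0$, and by \eqref{eq:x2}
\[
 |x(t)|\le|x(0)|\Bigl(e^{4-3t}+E_t+E_t\int_0^\infty E_s^{-1}e^{4-3s}ds\Bigr).
\]
The bracket does not depend on $x(0)$, is a.s.\ bounded, and tends to zero.
This proves the claim.

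Part B. Fix $r>0$. We show that, with probability tending to $1$ as
$x(0)\to0$, the solution reaches $Z$ without leaving the square $[-r,r]^2$.
For this we may put $f=0$. Let $|x(0)|\le\eta$ with $\sqrt\eta<\phi(r)$, and
let $x_1(0)>0$. Denote by $t_0<t_1$ the times when $x_1(t)=e^tx_1(0)$ equals
$\sqrt\eta$ and $\phi(r)$.

By \eqref{eq:x2}, $\inf_tx_2(t)\ge-\eta\sup_tE_t>-r$ with probability tending
to $1$ as $\eta\to0$. If $x_2$ reaches $r$ before time $t_1$, the solution is
in $Z$ at that moment. It is therefore enough to show that $Z$ is visited by
time $t_1$.

Since $t_0\ge\frac12|\ln\eta|$ and
$e^{-t}\int_0^te^sE_s^{-1}ds\to\infty$ a.s., formula \eqref{eq:x2} shows that
$x_2(t_0)>0$ with probability tending to $1$. From then on $z=x_2/x_1$ is a
diffusion on $(0,\infty)$ with generator
\[
 \mathcal L=\tfrac{\sigma^2}2z^2\partial_z^2
 +\Bigl(1+\tfrac{\sigma^2}2(1-\kappa)z\Bigr)\partial_z .
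\]
Define $U$ by $U(0)=0$ and
\[
 U'(z)=\tfrac\kappa2z^{\kappa-1}e^{\kappa/(2z)}
 \int_0^zu^{-\kappa-1}e^{-\kappa/(2u)}du .
\]
Then $U'$ is positive and bounded near $0$, $\mathcal LU=1$, and
$U(z)\le Cz^\kappa$ for $z\ge1$.

Let $\ell(t)=8/\gamma(x_1(t))$, and let $\tau$ be the first time $t\ge t_0$
when $z_t\ge\ell(t)$. At this time $x_1\le x_2\gamma(x_1)/8\le\phi(x_2)$, so
the solution is in $Z$. The weight $\ell(t)^{-\kappa}$ is nondecreasing, and
$\ell(t)^{-\kappa}U(z_t)\le C$ for $t_0\le t<\tau$. We apply It\^o's formula to
this product. Conditionally on any value $z_{t_0}\in(0,\ell(t_0))$,
\[
 C\ge\E\int_{t_0}^{\tau\wedge t_1}\ell(t)^{-\kappa}dt
 \ge\PP\{\tau>t_1\}\;8^{-\kappa}\int_{\sqrt\eta}^{\phi(r)}\gamma(s)^\kappa\frac{ds}s .
\]
The last integral tends to infinity as $\eta\to0$, which proves the claim.

Part C. By Parts A and B, for every $r>0$ there is $r'\in(0,r)$ such that a
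solution with $|x(0)|\le r'$ stays in $\{|x|<r\}$ and tends to zero with
probability at least $c_1/2$. Put $r_0=r$ and $r_{j+1}=r_j'$. By the strong
Markov property, a solution with $|x(0)|\le r_j$ reaches $\{|x|=r\}$ with
probability at most $(1-c_1/2)^j$. This is stability in probability.

On the event $\{\sup_t|x(t)|\le r'\}$ the conditional probability of
convergence to zero, given the past, never falls below $c_1/2$. By L\'evy's
zero--one law $x(t)\to0$ a.s.\ on this event, whose probability tends to $1$ as
$x(0)\to0$.
\end{proof}

\subsection{The exact condition on $\gamma$}

\begin{corollary}\label{cor:exact}
The following statements are equivalent.
\begin{enumerate}
\item[a)] For all $d$ and $m$, all linear parts with $\lt>0$ and all $f$
satisfying \eqref{eq:gamma}, the trivial solution of \eqref{eq:main} is
unstable.
\item[b)] $\gamma(r)|\ln r|^n\to0$ as $r\to0$, for every $n$.
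\end{enumerate}
\end{corollary}

\begin{proof}
Under b) the integral in Theorem~\ref{thm:unstable} converges for every $p>0$,
which gives a). Under a), Theorem~\ref{thm:plane} shows that for every
$\kappa>0$ and $r<1$
\[
 \gamma(r)^\kappa|\ln r|\le\int_0^1\gamma(s)^\kappa\frac{ds}s<\infty ,
\]
which gives b).
\end{proof}

\begin{remark}
Let $\gamma(r)=|\ln r|^{-\beta}$ for small $r$. For the linear part of
\eqref{eq:plane}, Theorems~\ref{thm:unstable} and \ref{thm:plane} show that
\eqref{eq:gamma} guarantees instability if and only if $\beta>\sigma^2/4$.
\end{remark}

\section{Continuously differentiable coefficients}\label{sec:C1}

\subsection{Main result}

\begin{theorem}\label{thm:C1}
There is an autonomous equation \eqref{eq:main} in $\R^6$ such that
\begin{enumerate}
\item[a)] each $f_k$ is of class $C^1$, $Df_k$ is bounded, and $Df_k(0)=0$;
\item[b)] the linearization \eqref{eq:lin} has $\lt>0$;
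\item[c)] the trivial solution is asymptotically stable in the large.
\end{enumerate}
\end{theorem}

\begin{remark}
By Corollary~\ref{cor:exact} there is no such equation with H\"older
continuous derivatives, in any dimension. We do not claim that dimension $6$
is the smallest possible.
\end{remark}

\subsection{The construction and a plan of the proof}

Let $W$ be a scalar Wiener process and $E_{s,t}=\exp(W_t-W_s-(t-s)/2)$. The
equation $dz=dt+z\,dW$ has the solution
\begin{equation}\label{eq:z}
 z_t=E_{s,t}z_s+\int_s^tE_{u,t}\,du .
\end{equation}
Put
\[
 N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
 S=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The planar system $d\xi=N\xi\,dt+S\xi\,dW$ has the solutions $(1,z_t)$ and
$(0,E_{0,t})$, with exponents $0$ and $-1/2$. We perturb it to
\begin{equation}\label{eq:xi}
 d\xi=\bigl(N\xi+\beta(z_t)\,\xi_2\,v(t)\bigr)dt+S\xi\,dW .
\end{equation}
Here, for an integer $K\ge1$ and a number $T\ge3$,
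\[
 \beta(z)=\frac{1-\chi(z/K)}{z},\qquad
 v(t)=\Bigl(\chi'(t+1),\ \bigl(1-\chi(t+1)\bigr)\chi(t)\Bigr),\quad0\le t\le T .
\]
Thus $\beta=0$ on $(-\infty,K]$ and $0\le\beta\le1/K$. The function $v$
vanishes on $[2,T]$, and we extend it to a smooth $T$-periodic function.
Equation \eqref{eq:xi} is linear in $\xi$, and we denote its fundamental matrix
by $\Psi_{s,t}$.

\begin{remark}[Plan of the proof]
When $z_t$ is large the two solutions above are almost parallel, and a small
perturbation can turn the first into the second. In Lemma~\ref{lem:drop} we
show that this lowers the top exponent by an amount independent of $K$.
Lowering an exponent by exchanging directions is the method of Ma\~n\'e and
Bochi \cite{Bochi}; see also the example of discontinuity in \cite{BV}. For
our purpose the perturbation must be a function of the current state. In
Lemma~\ref{lem:lip} we achieve this by storing $z_t$ and $t$ in four stable
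coordinates. Finally we glue the resulting systems together, taking $K$
larger and larger as the origin is approached.
\end{remark}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:drop}
There is $c_0>0$ with the following property. For every large $K$ and all
sufficiently large $T$ (depending on $K$), for every initial time $s$ and
every $z_s\in\R$,
\[
 \limsup_{t\to\infty}t^{-1}\ln\|\Psi_{s,t}\|\le-c_0\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
We first take $W$ two-sided and use the stationary solution
$z_t=\int_{-\infty}^tE_{u,t}\,du$. By Dufresne's identity \cite{Duf},
$\PP\{z_0>u\}=1-e^{-2/u}$ for $u>0$. Consider the events
\[
 B_n=\{z_t\le K\text{ on }[nT,nT+2]\},\qquad
 D_n=\{z_t\ge2K\text{ on }[nT,nT+1]\}.
\]
On $B_n$ the perturbation vanishes during the whole period $[nT,(n+1)T]$. On
$D_n$, substitution into \eqref{eq:xi} shows that the solution equal to
$(1,z_{nT})$ at time $nT$ is
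\[
 \xi_t=\bigl(\chi(t-nT+1),\,z_t\bigr),\qquad nT\le t\le nT+1 .
\]
It reaches the axis $\xi_1=0$ at time $nT+1$. It remains there until time
$(n+1)T$, because the first component of $v$ vanishes on this interval.

Part A. We estimate probabilities. The variable
$\Delta=\sup_{0\le u\le t\le2}E_{u,t}$ is integrable and independent of $z_0$.
By \eqref{eq:z}, $z_t\le\Delta(z_0+2)$ on $[0,2]$. Also
$\PP\{z_0+2>u\}\le4/u$ for all $u>0$. On the other hand, $D_0$ occurs if
$z_0\ge4K$ and $\min_{t\le1}E_{0,t}\ge1/2$. Hence, with absolute constants,
\[
 \PP(B_0^c)\le C_1/K,\qquad \PP(D_0)\ge c_1/K .
\]
Fix $K\ge2C_1$ and consider the disjoint union
\[
 G=\bigcup_{K\le j<2K}\Bigl(D_j\cap\bigcap_{0\le n<3K,\ n\ne j}B_n\Bigr).
\]
By \eqref{eq:z}, the events $B_n$ and $D_n$ compare $z_{nT}$ with thresholds
determined by the increments of $W$ on $[nT,nT+2]$. The variable $z_{nT}$ is
independent of these thresholds and has a continuous law. Let us replace it
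by $\int_{(n-1)T+2}^{nT}E_{u,nT}\,du$. The error tends to zero in probability
as $T\to\infty$, so each event changes by a set of probability $o(1)$. The
modified events with different $n$ are independent. Therefore
\begin{equation}\label{eq:G}
 \lim_{T\to\infty}\PP(G)=K\,\PP(D_0)\,\PP(B_0)^{3K-1}\ge c_1e^{-6C_1}=:7c_0 .
\end{equation}

Part B. We estimate $\Psi=\Psi_{0,3KT}$. Let
\[
 \Gamma=\sum_{n=0}^{3K-1}\Bigl(\ln^+\|\Psi_{nT,nT+2}\|
 +\ln^+\|\Psi_{nT+2,(n+1)T}\|\Bigr),
\]
so that $\ln\|\Psi\|\le\Gamma$. On an interval where $v=0$ we have
$\|\Psi_{s,t}\|\le1+z_t+E_{s,t}$. Since $\E\ln(1+z_t)<\infty$ and
$\E E_{s,t}=1$, this bound and \eqref{eq:mom} show that $\E\Gamma$ remains
bounded as $T\to\infty$.

On $G$, the solution starting from $(0,1)$ equals $(0,E_{0,KT})$ at time $KT$.
The solution starting from $(1,z_0)$ equals $(1,z_t)$ up to time $jT$ and is
then moved to the axis $\xi_1=0$. During the last $K$ periods it is
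multiplied by $E_{2KT,3KT}$. Thus, on $G$,
\[
 |\Psi(0,1)|\le e^\Gamma E_{0,KT},\qquad
 |\Psi(1,z_0)|\le e^\Gamma(1+z_0)E_{2KT,3KT},
\]
and so $\|\Psi\|\le e^\Gamma(1+z_0)(E_{0,KT}+E_{2KT,3KT})$. It follows that, for
fixed $K$,
\[
 \E\ln\|\Psi\|\le-\tfrac12KT\,\PP(G)+O(\sqrt T).
\]
By \eqref{eq:G} the right-hand side is at most $-3KTc_0$ for large $T$. We
apply Birkhoff's theorem to the logarithms of the norms over consecutive
intervals of length $3KT$, and use \eqref{eq:mom} at intermediate times. This
proves the assertion for the stationary $z$.

Part C. The assertion consequently holds for $s\in T\mathbb Z$ and Lebesgue
almost every $z_s>0$. The diffusion $z$ is nondegenerate on $(0,\infty)$, so
its transition laws there are absolutely continuous. By the Markov property
the assertion holds for all $s$ and all $z_s>0$. Finally, every solution
\eqref{eq:z} is eventually positive, because
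$\int_s^\infty E_{s,u}^{-1}du=\infty$ a.s.
\end{proof}

Let $\lambda=c_0/3$. We write a point of $\R^6$ as $x=(w,y,\zeta,\xi)$ with
$w,y\in\R$, $\zeta\in\mathbb C$ and $\xi\in\R^2$. The linear part of our
example is
\begin{equation}\label{eq:six}
\begin{aligned}
 dw&=(\tfrac12-\lambda)w\,dt+w\,dW^2,\\
 dy&=\bigl((\tfrac12-\lambda)y+w\bigr)dt+y\,dW^1+y\,dW^2,\\
 d\zeta&=(\tfrac12-\lambda)\zeta\,dt+\zeta\,dW^2,\\
 d\xi&=\bigl((1+\lambda)\xi+N\xi\bigr)dt+S\xi\,dW^1+\xi\,dW^2+\xi\,dW^3 .
\end{aligned}
\end{equation}
We take $m=9$ and $A_4=\dots=A_9=0$. Note that $A_2$ is the identity matrix.
Since $\xi_1(t)=\xi_1(0)\exp(\lambda t+W^2_t+W^3_t)$, we have
$\lt\ge\lambda>0$.

\begin{lemma}\label{lem:lip}
For every $\e>0$ there is an autonomous homogeneous $f$, of class $C^1$ on
$\R^6\setminus\{0\}$, with $f_2=0$ and $\sum_k\|Df_k\|\le\e$, such that
equation \eqref{eq:main} with the linear part \eqref{eq:six} satisfies
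\eqref{eq:homstab}.
\end{lemma}

\begin{proof}
Take $K$ and $T$ as in Lemma~\ref{lem:drop} and consider the closed cone
\[
 Z=\bigl\{T|\xi|\le w,\ \ w/2\le|\zeta|\le2w\bigr\}.
\]
Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $[1/2,2]$ and supported in
$[1/3,3]$. Put $F=0$ for $w\le0$ and
\[
 F(x)=\chi\Bigl(\frac{T|\xi|}w\Bigr)\,\eta\Bigl(\frac{|\zeta|}w\Bigr)\,
 \beta\Bigl(\frac yw\Bigr)\,\xi_2\,v\Bigl(\frac T{2\pi}\arg\zeta\Bigr),
 \qquad w>0 .
\]
Let $\psi\ge0$ be homogeneous and smooth for $x\ne0$, with zero set $Z$ and
with $|\nabla\psi|\le1/K$. The perturbation consists of three terms. We add
$F\,dt$ to the equation for $\xi$, add $(2\pi i/T)\zeta\,dt$ to the equation
for $\zeta$, and add the noise $\psi(X)\,(dW^4,\dots,dW^9)$ to the whole system.

On the support of $F$ we have $|\xi|\le2w/T$ and $w/3\le|\zeta|\le3w$. Also
$\beta(z)+(1+|z|)|\beta'(z)|\le C/(K+|z|)$. Differentiating each factor, we
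obtain
\[
 \|DF(x)\|\le\frac{C}{K+|y|/w},\qquad w>0,
\]
with an absolute constant $C$. The support of $F$ meets $\{w\le0\}$ only on the
$y$-axis. Near a nonzero point of that axis $F=O(w^2)$ and $DF=O(|w|)$. Thus $F$
is of class $C^1$ for $x\ne0$, and $\sum_k\|Df_k\|\le C/K+2\pi/T\le\e$ if $K$
and $T$ are large.

We claim that a solution starting in the interior $Z^\circ$ stays in $Z$
forever with positive probability. While it is in $Z$, the ratio $|\zeta|/w$
is constant and $(T/2\pi)\arg\zeta$ increases at unit speed. The ratio $z=y/w$
solves $dz=dt+z\,dW^1$, and
\[
 \frac{|\xi_t|}{w_t}=e^{2\lambda t+W^3_t}\,\frac{|\Psi_t\xi_0|}{w_0}.
\]
Here $\Psi_t$ is the fundamental matrix of \eqref{eq:xi} driven by $W^1$, with
the argument of $v$ shifted by a constant. The case $\xi_0=0$ is trivial.
Otherwise the solution stays in $Z$ provided
\[
 W^3_t<\ln\frac{w_0}{T|\Psi_t\xi_0|}-2\lambda t\qquad\text{for all }t\ge0 .
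\]
The right-hand side is independent of $W^3$, continuous, and positive at
$t=0$. By Lemma~\ref{lem:drop} it eventually exceeds $\lambda t/2$. A Wiener
process stays below such a curve with positive probability, and the claim
follows.

Next, $Z^\circ$ is reached with positive probability from every point outside
$Z$. Indeed, let $x^*$ be a boundary point with $w=|\zeta|=T|\xi|=1$. Near
$x^*$ the It\^o process $\ln(|\xi|/w)$ has bounded coefficients, and its
$dW^3$ coefficient is $1$. Hence the solution starting from $x^*$ enters
$Z^\circ$ immediately. By continuous dependence on the initial value,
$Z^\circ$ is reached with positive probability from a neighborhood of $x^*$.
The complement of $Z$ is connected: from any of its points one can increase
$|\xi|$ until $T|\xi|>w$, and then decrease $w$ until $w<0$. The diffusion is
nondegenerate there, so Lemma~\ref{lem:support} applies.

Now let $X_0$ be distributed according to an ergodic stationary measure $\nu$
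of $X/|X|$. If $\nu(Z)<1$, then $X$ is a.s.\ outside $Z$ at arbitrarily large
times, which contradicts the last two paragraphs. Hence $\nu(Z)=1$ and $X$
stays in $Z$ at all times. There $(w,y,\zeta)$ solves a linear equation with
top exponent $-\lambda$, and $|\xi|\le w/T$. Thus $\nu(Q)\le-\lambda$, and
Lemma~\ref{lem:hom} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C1}}

Let $f^{(j)}$ be given by Lemma~\ref{lem:lip} with $\e=1/j$. For the
corresponding homogeneous equation put
\[
 \pi_j(\ell)=\sup_{|x|=1}\PP_x\Bigl\{\sup_t|X_t|\ge e^\ell\Bigr\},
\]
so that $\pi_j(\ell)\to0$ as $\ell\to\infty$.

We use the variable $\rho=-\ln|x|$ and levels $0=\rho_1<\rho_2<\dots$ with gaps
$d_j=\rho_{j+1}-\rho_j\ge3$, to be chosen below. Let $f=f^{(1)}$ for
$\rho\le\rho_2-1$, and let $f=f^{(j)}$ for $\rho_j\le\rho\le\rho_{j+1}-1$. In
the bands $J_j=[\rho_j-1,\rho_j]$, $j\ge2$, let
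\[
 f=\chi(\rho-\rho_j+2)f^{(j-1)}+\bigl(1-\chi(\rho-\rho_j+2)\bigr)f^{(j)} .
\]
Since $|f^{(j)}(x)|\le|x|/j$ and $|\nabla\rho|=1/|x|$, the derivative $Df$ is
bounded, and $\|Df\|\le C/j$ for $\rho\ge\rho_j$. This gives a). Statement b)
was checked above, so it remains to choose the gaps to obtain c).

The process $R_t=-\ln|X_t|$ has coefficients bounded independently of the
gaps, and its $dW^2$ coefficient is $-1$. Therefore it leaves every bounded
interval a.s. Moreover, $e^{\Lambda R_t}$ is a local submartingale for some
$\Lambda>0$ independent of the gaps. By optional stopping, $R$ rises by $\ell$
before it falls by $1$ with probability at least
$(1-e^{-\Lambda})e^{-\Lambda\ell}$.

Choose $\ell_j>0$ with $\pi_j(\ell_j)\le1/2$, put
$q_j=\frac12(1-e^{-\Lambda})e^{-\Lambda(\ell_j+1)}$, and take the gaps so large
that
\[
 d_j\ge\ell_j+3,\qquad \pi_j(d_j-2)\le2^{-j-1}q_{j+1}.
\]
For $j\ge2$ let $s_j$ be the supremum, over initial values with $R_0\in J_j$,
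of the probability that $R$ reaches $\rho_{j-1}$ before $J_{j+1}$.

Starting from $J_j$, the process $R$ reaches $\rho_j+\ell_j$ before
$\rho_j-2$ with probability at least $2q_j$. From there the solution follows
the $j$th homogeneous equation. By \eqref{eq:homstab} and the choice of
$\ell_j$, it reaches $J_{j+1}$ before returning to $J_j$ with probability at
least $1/2$. On the other hand, starting from the level $\rho_j-2$, the process
reaches $\rho_{j-1}$ before $J_j$ with probability at most
$\pi_{j-1}(d_{j-1}-2)\le2^{-j}q_j$. By the strong Markov property,
\[
 s_j\le(1-q_j)\bigl(2^{-j}q_j+s_j\bigr),\qquad\text{whence}\qquad s_j\le2^{-j}.
\]
Applying this estimate to the successive bands, we find that if $R_0\in J_j$,
then
\begin{equation}\label{eq:final}
 \PP\bigl\{R_t>\rho_{j-1}\text{ for all }t,\ \ R_t\to\infty\bigr\}\ge1-2^{1-j}.
\end{equation}

A solution with $R_0\ge\rho_j$ has to cross $J_j$ in order to reach
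$\rho_{j-1}$, so \eqref{eq:final} gives stability in probability. Furthermore,
every nonzero solution a.s.\ reaches one of the bands. If it starts between two
bands, this is because $R$ leaves bounded intervals. If $R_0<\rho_2-1$, it
follows from \eqref{eq:homstab} for $f^{(1)}$. Hence $\PP_x\{X_t\to0\}\ge1/2$
for all $x$, by \eqref{eq:final}. By L\'evy's zero--one law this probability
equals $1$, and c) is proved. \qed

\end{document}
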